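# Twisted representations and the embedding problem for double categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The embedding problem asks whether every double category maps faithfully into an equipment, or into the double category of squares of a 2-category. We settle it using the twisted copresheaves of Lambert, Myers, and Patterson. First, we show that an equipment can distinguish two cells exactly when a twisted copresheaf with invertible comparisons can. This yields a double category with 14 objects that has no embedding, contrary to a theorem stated by A. and C. Ehresmann. For double groupoids, an elements construction gives a complete criterion in terms of the second homotopy group of the classifying space. We deduce that embeddability is undecidable, even for finite double groupoids. Finally, we disprove Orendain's conjecture that every equipment has length one.

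**Contents**

1. Introduction
2. Twisted representations
3. A pinwheel with two composites
4. Double groupoids
5. The length of an equipment

## 1 Introduction

Representation theorems tie an abstract structure to its motivating examples. Every small category is a category of sets and functions, and every small bicategory acts faithfully on categories. For double categories, the motivating examples are spans, profunctors, bimodules, and the squares in a 2-category. All four have companions, and the first three are equipments. The *embedding problem* asks whether every double category has a double functor into an equipment that is faithful on cells and, if not, which ones do. A positive answer would allow the calculus of companions and conjoints [Mye16] to be used for proving equations in any double category.

In 1979, Andrée and Charles Ehresmann stated that every double category is a double subcategory of the squares of a 2-category [EE79]. The later results of this kind known to us all carry hypotheses. Brown and Mosa identify edge-symmetric double categories with connections as double categories of squares [BM99]. Dawson and Paré study the *pinwheel*, a tiling that can be pasted in a 2-category but not in a general double category, and give factorization conditions under which all tilings compose [DP93]. Delpeuch translates free double categories faithfully into free 2-categories [Del20]. Loubaton and Ruit describe, for double ∞-categories, the universal way of adjoining companions [LR25]. We know of no published counterexample to the general statement. Here we show that it is false, and that no algorithm recognizes the finite double categories that embed in equipments.

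The usual proof of a representation theorem runs into laxness. Paré's representables [Par11] are lax double functors, so they do not preserve loose composition. Lambert, Myers, and Patterson recently introduced a second kind of representation, the *twisted copresheaf*, in which proarrows act by functors and arrows act by profunctors [LMP26]. Loose composition is then preserved up to isomorphism, and the laxness moves to tight composition.

This exchange is the idea on which the paper rests. A twisted copresheaf is a category over the tight category of $\mathbb D$, on whose morphisms the cells of $\mathbb D$ act. Its comparisons are invertible when factorizations of arrows lift in an essentially unique way, and we then call it *strong*. Every double category acts faithfully on its own cells. We prove that it embeds in an equipment precisely when its strong actions are jointly faithful (Theorem 2.6).

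In a strong action, a morphism can be cut into pieces, and the pieces can be moved across different cells. They can therefore cross a pinwheel one tile at a time. This forces equations that do not follow from the axioms of a double category, and we exhibit a finite double category in which one of them fails (Theorem 3.3).

For double groupoids we determine all the forced equations. After a small adjustment, the elements construction of a strong action is a fibration over the classifying space. It follows that equipments identify two parallel cells exactly when the sphere they form is null-homotopic (Theorem 4.3). We compute this obstruction for a family built from 3-cocycles on simplicial complexes (Theorem 4.6), and use it to encode the word problem for groups (Theorem 4.9).

### 1.1 Applications to isofibrancy and filling

Two weak lifting conditions are often imposed in the literature. One is isofibrancy, also called horizontal invariance [GP99]. The other is the filling condition on double groupoids, under which they have a structure theory [AN09] and model homotopy 2-types [CHR12]. One might hope to arrange either condition by enlarging the double category. This is impossible in general. A double groupoid with 20 objects has a nontrivial cell that becomes an identity in every isofibrant double category, and in every double groupoid with fillers (Corollary 4.8).

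### 1.2 A conjecture on length

Orendain has proposed a different constraint that equipments might impose on their double subcategories. The *length* of a double category measures how often the two compositions must alternate in building cells from globular and identity cells [Ore19]. He conjectures that every equipment has length one, and proves this for the fully faithful and the absolutely dense equipments [Ore24]. Section 5 gives a counterexample. That short argument is independent of the rest of the paper.

### 1.3 Conventions

We use the notation of [LMP26] and recall the constructions that we need from it. Unless called strict, double categories and double functors are pseudo. Tight composition $f\cdot g$ and loose composition $m\odot n$ are both in diagrammatic order. A cell $\alpha\colon m\Rightarrow n$ has top $m$, bottom $n$, left side $\operatorname{src}\alpha$, and right side $\operatorname{tgt}\alpha$. Cells are **parallel** when all four sides agree.

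An **equipment** is a double category with all companions and conjoints. An **embedding** is a double functor that never identifies distinct parallel cells. We do not require injectivity on objects, arrows, or proarrows, which only strengthens the negative results. We enlarge the universe when necessary.

## 2 Twisted representations

This section describes twisted copresheaves as actions and singles out the strong ones. We then prove that strong actions detect exactly the same cells as equipments.

### 2.1 Definition and examples

**Definition 2.1** (Twisted representation). A **twisted representation** of a double category $\mathbb D$ consists of:

- a functor $P\colon\mathsf E\to\mathbb D_0$;
- an action functor $\mathsf E\times_{\mathbb D_0}\mathbb D_1\to\mathsf E$, defined on the pullback along $\operatorname{src}$ and lying over $\operatorname{tgt}$, written $(e,m)\mapsto em$ and $(h,\alpha)\mapsto h\alpha$;
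- natural isomorphisms $\mu\colon(em)n\cong e(m\odot n)$ and $e\cong e\,\mathrm{id}$, whose components lie over identities and satisfy the pentagon and unit axioms.

It **separates** parallel cells $\alpha,\beta$ if $h\alpha\neq h\beta$ for some morphism $h$ over their left side.

Functoriality of the action gives the interchange law

$$(h\cdot k)(\alpha\cdot\beta)=h\alpha\cdot k\beta. \tag{2.1}$$

These are the pseudo-algebras for the pull-push monad of [LMP26, §3.2], which correspond to twisted copresheaves by [LMP26, §6]. The copresheaf sends an object $x$ to the fiber $\mathsf E_x$, a proarrow $m$ to the functor $(-)m$, and an arrow $f$ to the profunctor $\mathsf E_f$ of morphisms over $f$.

**Definition 2.2** (Strong representation). A twisted representation is **strong** if composition induces isomorphisms $\mathsf E_f\odot\mathsf E_g\cong\mathsf E_{f\cdot g}$.

This says that the copresheaf is a twisted pseudo functor, or equivalently that $P$ is a *Conduché functor*. Every morphism over $f\cdot g$ then factors as a morphism over $f$ followed by one over $g$, uniquely up to zigzags in the middle fiber. Opfibrations are Conduché functors, and Conduché functors are stable under pullback.

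**Example 2.3** (Regular representation). Take $\mathsf E=\mathbb D_1$ and $P=\operatorname{tgt}$, with action given by loose composition. This is a one-sided form of the twisted Hom. It separates all distinct parallel cells, since $\mathrm{id}_f\odot\alpha$ determines $\alpha$. It is strong exactly when $\operatorname{tgt}$ is Conduché.

**Construction 2.4** (Restriction). Let $F\colon\mathbb D\to\mathbb E$ be a double functor and $\mathsf E$ a twisted representation of $\mathbb E$. The pullback $\mathbb D_0\times_{\mathbb E_0}\mathsf E$ is a twisted representation of $\mathbb D$, in which $m$ acts as $Fm$ and $\alpha$ as $F\alpha$. Its structure isomorphisms are those of $\mathsf E$ composed with the comparisons of $F$. It is strong when $\mathsf E$ is.

The next lemma is an instance of the standard strictification of pseudo-algebras [Pow89].

**Lemma 2.5** (Strict actions). *If $\mathbb D$ is strict, then any strong representation can be replaced by a strong representation that separates the same cells and whose structure isomorphisms are identities.*

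*Proof.* Let $\mathsf E'$ have as objects the pairs $(e,m)$ with $Pe=\operatorname{src}m$, and as morphisms $(e,m)\to(e',m')$ the morphisms $em\to e'm'$ of $\mathsf E$. Define an action by
$$(e,m)*n=(e,m\odot n),\qquad h*\alpha=\mu^{-1}\cdot h\alpha\cdot\mu.$$
It is strict by naturality of $\mu$ and the pentagon and unit axioms. The functor $(e,m)\mapsto em$ is an equivalence over $\mathbb D_0$, so $\mathsf E'$ is strong. Every morphism of $\mathsf E$ lies in its image up to isomorphisms in the fibers. By (2.1), the same cells are separated. ∎

### 2.2 The embedding criterion

**Theorem 2.6** (Separation). *For parallel cells $\alpha,\beta$ of a double category $\mathbb D$, the following are equivalent.*

1. *Some double functor into an equipment distinguishes them.*
2. *Some double functor into a double category with companions distinguishes them.*
3. *Some double functor into a double category whose target functor is Conduché distinguishes them.*
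4. *Some strong twisted representation separates them.*

*Proof.* Clearly (1) implies (2).

To see that (2) implies (3), we show that companions make $\operatorname{tgt}$ an opfibration. Let $\eta\colon\mathrm{id}\Rightarrow g_!$ and $\varepsilon\colon g_!\Rightarrow\mathrm{id}$ be the binding cells of a companion of $g$. Suppress unitors. By the companion identities, a cell $\xi\colon m\Rightarrow n$ with right side $g\cdot k$ factors through $1_m\odot\eta\colon m\Rightarrow m\odot g_!$ by a unique cell with right side $k$, namely $\xi\odot(\varepsilon\cdot\mathrm{id}_k)$. Thus $1_m\odot\eta$ is opcartesian.

To see that (3) implies (4), restrict the regular representation of the codomain.

For the remaining implication, recall a standard construction (cf. [Shu08, Appendix C]). A pseudofunctor $j\colon\mathsf C\to\mathcal B$ from a category to a bicategory determines a double category $\mathbb Q(j)$ with tight category $\mathsf C$. Its proarrows from $x$ to $y$ are the 1-cells $jx\to jy$. Its cells $M\Rightarrow N$ with sides $f,g$ are the 2-cells
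$$M\odot jg\Rightarrow jf\odot N,$$
composed by pasting. The 1-cell $jf$ is a companion of $f$, and a right adjoint of $jf$ is a conjoint.

Now let $\mathsf E$ be strong and separate $\alpha,\beta$. Let $\mathcal B$ be the bicategory of profunctors with its 2-cells reversed. Since $\mathsf E$ is strong, $x\mapsto\mathsf E_x$ and $f\mapsto\mathsf E_f$ define a pseudofunctor $j\colon\mathbb D_0\to\mathcal B$. Send a proarrow $m$ with target $y$ to the profunctor $\hat m=\mathsf E_y((-)m,-)$. Send a cell $\xi\colon m\Rightarrow n$ with sides $f,g$ to the transformation
$$\mathsf E_f\odot\hat n\longrightarrow\mathsf E_g((-)m,-)\cong\hat m\odot\mathsf E_g,\qquad (h,k)\longmapsto h\xi\cdot k.$$
By (2.1), this is well defined on the coend and preserves tight composition. The structure isomorphisms of the action give natural and coherent comparisons for loose composites and identities. We obtain a double functor $\mathbb D\to\mathbb Q(j)$. Taking $k$ to be an identity shows that it distinguishes $\alpha$ from $\beta$.

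It remains to supply conjoints. Let $J\colon\mathcal B\to\mathbf{CAT}$ send $x$ to the category of presheaves on $\coprod_a\mathcal B(a,x)$, and a 1-cell $M$ to left Kan extension along $(-)\odot M$. Each $JM$ has a right adjoint, given by restriction, so $\mathbb Q(Jj)$ is an equipment. Evaluation at the presheaves represented by identity 1-cells shows that $J$ is faithful on 2-cells. Hence $\mathbb Q(j)\to\mathbb Q(Jj)$ is an embedding, which proves (1). ∎

We call $\alpha,\beta$ **separable** when these conditions hold, and **inseparable** otherwise. A product of equipments is an equipment. Therefore $\mathbb D$ embeds in an equipment if and only if all its distinct parallel cells are separable.

**Corollary 2.7.** *If the source or the target functor of $\mathbb D$ is Conduché, then $\mathbb D$ embeds in an equipment.*

*Proof.* For the target functor, apply (3) to the identity of $\mathbb D$. For the source functor, take loose duals. ∎

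## 3 A pinwheel with two composites

Dawson and Paré compose a pinwheel by first factoring one of its tiles [DP93]. We construct a double category in which one tile has two factorizations that lead to different composites. No strong representation can detect the difference.

**Construction 3.1** (Doubled pinwheel). Take the points $(i,j)$ with column $i$ and row $j$ in $\{0,1,2,3\}$. Delete $(3,1)$, $(0,2)$, and $(2,3)$, and replace $(1,0)$ by two copies $u,u'$. This leaves 14 objects:

```
(0,0)----u,u'----(2,0)----(3,0)
  |        α       |        |
(0,1)----(1,1)---(2,1)  β   |
  |        |   κ   |        |
  |   δ  (1,2)---(2,2)----(3,2)
  |        |        γ       |
(0,3)----(1,3)------------(3,3)
```

Besides identities, there is one proarrow from each object to each object strictly to its right in the same row. Likewise there is one arrow from each object to each object strictly below it in the same column. Placing one cell in every square boundary gives a strict double category.

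Consider the outer boundary, with corners $(0,0),(3,0),(0,3),(3,3)$. Neither middle row meets both outer columns, so the outer cell has no nontrivial tight factorization. Column 2 misses the bottom row, so the outer cell has exactly two nontrivial loose factorizations. One is along $u\to(1,3)$, and the other is along $u'\to(1,3)$.

Define $\mathbb W$ by replacing the outer cell with two cells $\omega,\omega'$. Declare the first factorization to have composite $\omega$ and the second to have composite $\omega'$. The new cells are composable only with identities, which we let act as identities. All other composites are unchanged.

**Lemma 3.2** (Well-definedness). *$\mathbb W$ is a strict double category.*

*Proof.* The unit laws hold by definition. Cells are unique in every boundary but the outer one, so associativity and interchange need checking only for grids with that boundary. In such a grid, every row but one consists of tight identities. In the remaining row, at most two cells are not loose identities, because no proarrow joins $u$ and $u'$. Both sides of the law therefore reduce to the same cell or the same binary composite. ∎

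**Theorem 3.3** (Failure of embedding). *The cells $\omega$ and $\omega'$ are inseparable. Hence $\mathbb W$ embeds neither in an equipment nor in the double category of squares of a 2-category.*

*Proof.* Let $\alpha,\beta,\gamma,\delta,\kappa$ be the five tiles in the picture. Factor $\alpha=\alpha_1\odot\alpha_2$ along $u\to(1,1)$. Then
$$\omega=(\alpha_1\cdot\delta)\odot\Big(\big((\alpha_2\cdot\kappa)\odot\beta\big)\cdot\gamma\Big).$$
The same formula gives $\omega'$ if we factor $\alpha$ along $u'\to(1,1)$.

Take a strong representation, with strict action by Lemma 2.5, and a morphism $h$ over $(0,0)\to(0,3)$. Factor $h=h_1\cdot h_2$ through an object over $(0,1)$. The morphism $h_2\delta$ lies over $(1,1)\to(1,3)$, so it factors as $k_1\cdot k_2$ through an object over $(1,2)$. Neither choice involves $u$ or $u'$. By (2.1),
$$h(\alpha_1\cdot\delta)=(h_1\alpha_1\cdot k_1)\cdot k_2.$$
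Acting by the second factor of $\omega$, and using $(h_1\alpha_1)\alpha_2=h_1\alpha$, gives
$$h\omega=\big((h_1\alpha\cdot k_1\kappa)\beta\big)\cdot k_2\gamma.$$
The right side does not depend on the factorization of $\alpha$. Thus $h\omega=h\omega'$. The last claim follows from Theorem 2.6, since a double category of squares has companions. ∎

**Remark 3.4.** All invertible arrows, proarrows, and cells of $\mathbb W$ are identities. In particular, $\mathbb W$ is isofibrant, so adding that hypothesis would not repair the embedding statement.

## 4 Double groupoids

A **double groupoid** is a strict double category whose arrows and proarrows are invertible and whose cells are invertible for both compositions. In this section we characterize the separable cells of a double groupoid and compute a family of examples.

### 4.1 Cocycles and elements

The **classifying space** $B\mathbb D$ is the realization of the bisimplicial set of composable grids of cells. Gluing two parallel cells along their boundary gives a map
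$$S(\alpha,\beta)\colon S^2\to B\mathbb D.$$
Take the universal cover of each component of $B\mathbb D$. By unique lifting, the result is the classifying space of a double groupoid $\widetilde{\mathbb D}$ over $\mathbb D$. An arrow, proarrow, or cell of $\mathbb D$ lifts uniquely once one of its vertices is lifted. In particular, parallel cells $\alpha,\beta$ have parallel lifts $\tilde\alpha,\tilde\beta$.

**Definition 4.1** (Cocycle). A **cocycle** on a double groupoid, with values in an abelian group $M$, consists of:

- a normalized 2-cocycle $\psi$ on the groupoid of arrows;
- a normalized 2-cocycle $\chi$ on the groupoid of proarrows;
- a function $\lambda$ on cells, vanishing on both kinds of identity cells.

For tightly composable cells with left sides $f,f'$ and right sides $g,g'$, we require
$$\lambda(\xi\cdot\xi')-\lambda\xi-\lambda\xi'=\psi(g,g')-\psi(f,f'). \tag{4.1}$$
For loosely composable cells with tops $m,m'$ and bottoms $n,n'$, we require
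$$\lambda(\xi\odot\xi')-\lambda\xi-\lambda\xi'=\chi(n,n')-\chi(m,m'). \tag{4.2}$$

Up to the signs of $\psi$ and $\chi$, these are the 2-cocycles on the normalized total chain complex of the bisimplicial set of grids. That complex computes the homology of the classifying space, by the Eilenberg–Zilber theorem.

**Construction 4.2** (Representation from a cocycle). Let $(\psi,\lambda,\chi)$ be a cocycle on $\widetilde{\mathbb D}$. Let $\mathsf E$ have the objects of $\widetilde{\mathbb D}$ and, as morphisms, the pairs $(f,t)$ with $f$ an arrow of $\widetilde{\mathbb D}$ and $t\in M$. They compose by
$$(f,t)\cdot(f',t')=\big(f\cdot f',\ t+t'+\psi(f,f')\big).$$
Let $em$ be the target of the lift of $m$ starting at $e$. For a cell $\xi$ of $\mathbb D$, put
$$(f,t)\xi=(g,\ t+\lambda\tilde\xi),$$
where $\tilde\xi$ is the lift of $\xi$ with left side $f$, and $g$ is its right side. Define $\mu$ to have components $(1,\chi(\tilde m,\tilde n))$, and take the unit isomorphism to be the identity.

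Equation (4.1) makes the action functorial, and (4.2) makes $\mu$ natural. The cocycle identity for $\chi$ is the pentagon, and normalization gives the unit laws. The functor $\mathsf E\to\mathbb D_0$ is a fibration of groupoids, so this representation is strong.

**Theorem 4.3** (Separation in double groupoids). *For parallel cells $\alpha,\beta\colon m\Rightarrow n$ of a double groupoid $\mathbb D$, the following are equivalent.*

1. *The cells are inseparable.*
2. *Every cocycle on $\widetilde{\mathbb D}$ satisfies $\lambda\tilde\alpha=\lambda\tilde\beta$.*
3. *The map $S(\alpha,\beta)$ is null-homotopic.*

*Proof.* Construction 4.2 shows that (1) implies (2).

The 2-cycle $\tilde\alpha-\tilde\beta$ of the total complex $C_*$ represents a lift of $S(\alpha,\beta)$. It is a boundary exactly when every cocycle vanishes on it, since the quotient map $C_2\to C_2/\partial C_3$ is itself a cocycle. By the Hurewicz theorem, (2) and (3) are equivalent.

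Assume (3), and let $\mathsf E$ be a strong representation with strict action. We first reduce to an action on a groupoid. Idempotents of $\mathsf E$ lie over identities, so its idempotent completion $\overline{\mathsf E}$ lies over $\mathbb D_0$. The action extends strictly by $(e,i)m=(em,i1_m)$.

Given an object $(e,i)$ and an arrow $f$ out of $Pe$, use strength to factor $1_e=s\cdot r$ over $f\cdot f^{-1}$. Then $r\cdot i\cdot s$ is an idempotent on the middle object $e'$, and
$$i\cdot s\colon(e,i)\to(e',\,r\cdot i\cdot s)$$
is an isomorphism over $f$, with inverse $r\cdot i$. Thus the maximal subgroupoid $\mathsf G$ of $\overline{\mathsf E}$ is a fibration over $\mathbb D_0$. It is closed under the action because cells are tightly invertible. Every morphism of $\overline{\mathsf E}$ is a morphism of $\mathsf G$ followed by a morphism in a fiber. By (2.1), it suffices to prove $h\alpha=h\beta$ for $h$ in $\mathsf G$.

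Form the double groupoid of elements $\mathbb G$, a strict version of the construction in [LMP26, §3.3]. It has
$$\mathbb G_0=\mathsf G,\qquad \mathbb G_1=\mathsf G\times_{\mathbb D_0}\mathbb D_1,$$
with the projection as source and the action as target. Write $\mathbb D_r$ and $\mathbb G_r$ for the groupoids of strings of $r$ composable proarrows. Each $\mathbb G_r=\mathsf G\times_{\mathbb D_0}\mathbb D_r\to\mathbb D_r$ is a fibration. The map
$$\mathsf G\times_{\mathbb D_0}\mathbb D_1\to\mathbb D_1\times_{\mathbb D_0}\mathsf G,\qquad(h,\xi)\mapsto(\xi,h\xi),$$
is invertible, since we can act by the loose inverse of $\xi$. Consequently every simplicial operator gives a pullback square for $\mathbb G_\bullet\to\mathbb D_\bullet$, and hence a homotopy pullback of classifying spaces.

For a map of simplicial spaces with this property, the map in degree zero is the homotopy pullback of the map of realizations [Seg74, Proposition 1.6]. So the homotopy fiber of $B\mathbb G\to B\mathbb D$ over $y=\operatorname{tgt}m$ is $B\mathsf G_y$, and
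$$\pi_2(B\mathbb G,B\mathsf G_y)\cong\pi_2(B\mathbb D,y).$$

Now let $h\colon e\to e'$ be a morphism of $\mathsf G$ over the left side of $\alpha$. Write $h\alpha=k\cdot h\beta$, where $k$ is an automorphism of $em$ in $\mathsf G_y$. The cells $(h,\alpha)$ and $(h,\beta)$ of $\mathbb G$ share their top, left, and bottom sides. Glue them along these sides and attach the triangle expressing $h\alpha=k\cdot h\beta$. The result is a disk in $B\mathbb G$ with boundary loop $k$.

In $B\mathbb D$ the triangle collapses to an edge, and the disk becomes $S(\alpha,\beta)$. By (3), its relative homotopy class is trivial. Hence $k$ is trivial in $\pi_1(B\mathsf G_y,em)=\operatorname{Aut}_{\mathsf G_y}(em)$, and $h\alpha=h\beta$. ∎

### 4.2 Double groupoids from simplicial complexes

Let $X$ be a finite connected simplicial complex and $A$ an abelian group. We use normalized ordered cochains: an $r$-cochain is a function on tuples $(p_0,\dots,p_r)$ of vertices in a common simplex, vanishing when two consecutive entries agree. Write $d$ for the coboundary.

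Fix a 3-cocycle $c$ with values in $A$, and also write $c$ for its pullback to the universal cover $\widetilde X$. Its **group of periods** is
$$\operatorname{Per}(c)=\{\langle c,z\rangle : z\in H_3(\widetilde X;\mathbb Z)\}\subseteq A.$$

**Construction 4.4** (Double groupoid of a 3-cocycle). In each maximal simplex $\sigma$ choose a vertex $v_\sigma$, and put $b_\sigma(p,q,r)=c(v_\sigma,p,q,r)$. Then $db_\sigma=c$ on $\sigma$. The double groupoid $\mathbb D(X,c)$ has:

- as objects, the pairs $(p,\sigma)$ with $\sigma$ a maximal simplex and $p\in\sigma$;
- one arrow from $(p,\sigma)$ to $(p,\tau)$, whenever both are objects;
- one proarrow from $(p,\sigma)$ to $(q,\sigma)$, whenever both are objects;
- for $p,q\in\sigma\cap\tau$ and $a\in A$, a cell $[a]^{pq}_{\sigma\tau}$ whose top runs from $(p,\sigma)$ to $(q,\sigma)$ and whose bottom runs from $(p,\tau)$ to $(q,\tau)$.

Tight composition adds labels. Loose composition is
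$$[a]^{pq}_{\sigma\tau}\odot[a']^{qr}_{\sigma\tau}=\big[a+a'+b_\sigma(p,q,r)-b_\tau(p,q,r)\big]^{pr}_{\sigma\tau}.$$
It is associative because $d(b_\sigma-b_\tau)=0$ on $\sigma\cap\tau$. Interchange holds because the differences $b_\sigma-b_\tau$ telescope. By normalization, the identities have label $0$. Inverses exist in both directions because $A$ is a group.

**Remark 4.5** (Related constructions). Without its labels, this double groupoid consists of the rectangles in an incidence relation, as in the work of Dowker [Dow52] and Brun and Salbu [BS23]. Adding labels is an abelian extension of the kind studied in [AN09]. The next theorem is analogous to van Est's cohomological obstruction to enlarging a local group [vE62].

**Theorem 4.6** (Periods). *Parallel cells $[a]$ and $[a']$ of $\mathbb D(X,c)$ are inseparable if and only if $a-a'\in\operatorname{Per}(c)$. In particular, $\mathbb D(X,c)$ embeds in an equipment if and only if $\operatorname{Per}(c)=0$.*

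*Proof.* Apply Construction 4.4 to $\widetilde X$, using the lifted cochains $b_\sigma$. The resulting double groupoid covers $\mathbb D(X,c)$. The fundamental groupoid of its classifying space is generated by the arrows and proarrows, subject to their composition laws and to commutativity of the boundary of each cell. Contracting the arrows leaves the edge-path groupoid of $\widetilde X$. So this is the universal cover, and we can use condition (2) of Theorem 4.3. We write $\chi_\sigma$ for the restriction of $\chi$ to the proarrows labelled by $\sigma$.

Suppose first that $a-a'\notin\operatorname{Per}(c)$. Set
$$M=\big(C_2(\widetilde X)\oplus A\big)\big/\big\{(\partial z,-\langle c,z\rangle):z\in C_3(\widetilde X)\big\}.$$
The map $\iota\colon A\to M$ has kernel $\operatorname{Per}(c)$. The map $\theta\colon C_2(\widetilde X)\to M$ satisfies $d\theta=\iota c$. Therefore
$$\psi=0,\qquad\lambda[t]=\iota(t),\qquad\chi_\sigma=\theta-\iota b_\sigma$$
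is a cocycle, and it distinguishes $[a]$ from $[a']$.

Conversely, let $(\psi,\lambda,\chi)$ be any cocycle on the cover. We may change it by coboundaries, since these take equal values on parallel cells. The groupoid of arrows is a disjoint union of codiscrete groupoids, so we can arrange that $\psi=0$. Then $\lambda$ is additive for tight composition, by (4.1).

For fixed $p,q$, the cells $[0]^{pq}_{\sigma\tau}$ form a codiscrete groupoid. Subtracting the coboundary of a function on proarrows therefore makes $\lambda$ vanish on them. That function can be taken to vanish on identities, as $\lambda[0]^{pp}_{\sigma\tau}=0$ already. Now
$$\lambda[t]^{pq}_{\sigma\tau}=\varphi_{pq}(t)$$
for homomorphisms $\varphi_{pq}$ defined on $A$.

Equation (4.2) with $\sigma=\tau$ gives $\varphi_{pq}=\varphi_{pr}=\varphi_{qr}$ for vertices in a common simplex. Since $\widetilde X$ is connected, these are all one homomorphism $\varphi$. The general case of (4.2) then says that $\chi_\sigma+\varphi b_\sigma$ and $\chi_\tau+\varphi b_\tau$ agree on $\sigma\cap\tau$. They glue to a 2-cochain on $\widetilde X$ whose coboundary is $\varphi c$. Thus $\varphi$ vanishes on $\operatorname{Per}(c)$, and $\lambda[a]=\lambda[a']$ whenever $a-a'$ is a period. ∎

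**Example 4.7** (The 3-sphere). Let $X$ be the boundary of the 4-simplex and $A=\mathbb Z/2$. Let $c$ take the value $1$ on the orderings of one tetrahedron and $0$ elsewhere. Then $\mathbb D(X,c)$ has 20 objects, and $\operatorname{Per}(c)=A$. Each square boundary contains two cells, and they are inseparable.

A double category is **isofibrant** if $(\operatorname{src},\operatorname{tgt})$ is an isofibration. A double groupoid satisfies the **filling condition** if every proarrow and every arrow out of its target occur as the top and right sides of a cell.

**Corollary 4.8.** *The double groupoid of Example 4.7 embeds in no isofibrant double category, and in no double groupoid satisfying the filling condition.*

*Proof.* The filling condition makes $\operatorname{tgt}$ a fibration of groupoids, so condition (3) of Theorem 2.6 excludes such a codomain. A double functor out of a double groupoid lands among the invertible arrows and tightly invertible cells. If the codomain is isofibrant, these form a double category whose target functor is again a fibration of groupoids. ∎

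### 4.3 Undecidability

Evans related the embeddability of finite partial algebras to word problems [Eva53]. Periods give such a relation for double groupoids.

**Theorem 4.9** (Undecidability). *No algorithm decides, from the composition tables of a finite double groupoid, whether it embeds in an equipment.*

*Proof.* By the Novikov–Boone theorem [Rot95, Chapter 12], there is a finitely presented group $\Gamma$ with unsolvable word problem. Fix a finite connected simplicial 2-complex $Y$ with fundamental group $\Gamma*\langle t\rangle$. For a word $w$ in the generators of $\Gamma$, the element $w'=wtw^{-1}t^{-1}$ is trivial if $w=1$. Otherwise it has infinite order, by the normal form for free products.

Fix a triangulation of $N=S^1\times S^2$ in which a circle $S^1\times\{*\}$ is a subcomplex. Join this circle by a triangulated cylinder to a loop in $Y$ representing $w'$. This gives a finite 3-complex $X_w$, and $\pi_1X_w=\pi_1Y$ by van Kampen's theorem. Let $c_w$ be the $\mathbb Z/2$-valued cocycle that is $1$ on the orderings of one tetrahedron of $N$ and $0$ elsewhere. The finite double groupoid $\mathbb D(X_w,c_w)$ can be computed from $w$.

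If $w=1$, then $N$ lifts to $\widetilde X_w$, and its fundamental class has period $1$. If $w\ne1$, then the preimage of $N$ is a disjoint union of copies of $\mathbb R\times S^2$. It contains every 3-simplex of $\widetilde X_w$, so $H_3(\widetilde X_w)=0$. By Theorem 4.6, $\mathbb D(X_w,c_w)$ embeds in an equipment exactly when $w\neq1$. ∎

**Corollary 4.10.** *No finite set of first-order axioms characterizes the strict double categories that embed in equipments, even among finite double groupoids.*

*Proof.* One can decide whether a finite structure satisfies a given first-order sentence. ∎

## 5 The length of an equipment

A cell is **globular** if its left and right sides are identities. It is **globularly generated** if it can be built from globular cells and the cells $\mathrm{id}_f$ using both compositions. A double category has **length one** if every globularly generated cell can be built from them using tight composition alone [Ore19, Ore24].

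Let $\mathbb S$ be the equipment of finite-dimensional semisimple complex algebras, unital homomorphisms, finite-dimensional bimodules, and equivariant maps.

**Theorem 5.1.** *The equipment $\mathbb S$ does not have length one.*

*Proof.* A cell $\mathrm{id}_R\Rightarrow\mathrm{id}_{R'}$ with both sides $f\colon R\to R'$ is determined by the image $z$ of $1$, which can be any element commuting with $f(R)$. Modulo unitors, which are globular, loose composition multiplies these elements. The tight composite of $z$ over $f$ with $z'$ over $g$ is $g(z)z'$.

Consider such cells over the unit map $\mathbb C\to M_2(\mathbb C)$, and the idempotents
$$e=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad e'=\begin{pmatrix}0&1\\0&1\end{pmatrix}.$$
Each is the image of the central element $(1,0)$ under a homomorphism $\mathbb C\times\mathbb C\to M_2(\mathbb C)$. So each is a tight composite of a loose identity, a globular cell, and a loose identity. Their product $ee'$ is therefore globularly generated. It is a nonzero nilpotent matrix.

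Now take any tight composite of globular cells and loose identities from $\mathrm{id}_{\mathbb C}$ to $\mathrm{id}_{M_2(\mathbb C)}$. After consecutive globular cells are combined, it consists of a chain
$$\mathbb C=R_0\to\cdots\to R_k=M_2(\mathbb C)$$
and a central element $z_i\in R_i$ for each $i$. Its value is the product of the images of the $z_i$ in $M_2(\mathbb C)$. These images commute, since the images of the $R_i$ are nested. They are diagonalizable, since the center of each $R_i$ is a product of copies of $\mathbb C$. Their product is thus diagonalizable and cannot equal $ee'$. ∎

**Remark 5.2** (Outlook). The homotopical criterion of Theorem 4.3 uses invertibility throughout, and so does the proof of Theorem 4.9. We leave open whether embeddability is decidable for finite double categories that, like $\mathbb W$, have no nontrivial isomorphisms.
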